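\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\adeg}{\operatorname{arith-deg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\OO}{\mathcal O}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title[Effective Nullstellensatz via characteristic polynomials]
{Effective Nullstellensatz for Arbitrary Ideals via Characteristic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

Let $I_1,\dots,I_m$ be ideals in $K[x_1,\dots,x_n]$, $n\geq 1$, defining
subschemes $X_1,\dots,X_m$. B\'ezout's theorem bounds the degree of the set
$X_1\cap\dots\cap X_m$ by a product of degrees. Koll\'ar \cite{kollar99}
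showed that such a product also controls the sum of the ideals. Throughout
the paper we put
$$
I:=I_1+\dots+I_m\qtq{and} D:=\prod_i\adeg I_i .
$$
The arithmetic degree is recalled in (\ref{adeg.def}); for an unmixed ideal
it is the usual degree.

This note gives a short proof of the three main theorems of \cite{kollar99},
for arbitrary ideals and in every characteristic. Their prototypes for
hypersurfaces are in \cite{brownawell}, \cite{kollar88} and \cite{jks}
respectively, and the third one grew out of \cite{cygan, ckt}.

\begin{thm}[Algebraic B\'ezout theorem]\label{bez.intr}
Over any field $K$ there are prime ideals $P_j\supset I$ and natural numbers
$a_j$ with
$$
\prod_jP_j^{a_j}\subset I\qtq{and}\sum_j a_j\leq nD.
$$
\end{thm}

\begin{thm}[Effective Nullstellensatz]\label{null.intr}
Over any field $K$, the ideals $I_1,\dots,I_m$ have no common zero in
$\bar K^n$ if and only if there are $f_j\in I_j$ with
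$$
\sum_j f_j=1\qtq{and}\deg f_j\leq D.
$$
\end{thm}

\begin{thm}[\L ojasiewicz inequality]\label{loj.intr}
Let $K$ be algebraically closed with an absolute value, let $f_{ij}$ be
finitely many generators of $I_i$, and assume that
$X_1\cap\dots\cap X_m\neq\emptyset$. On each bounded subset of $K^n$ we have,
for some $C>0$,
$$
\dist(X_1\cap\dots\cap X_m,z)^D\leq C\cdot\max_{ij}|f_{ij}(z)|.
$$
\end{thm}

In \cite{kollar99} the bound in (\ref{null.intr}) is $(n+1)D$, and the
problem of removing the factor $n+1$ is raised there. The bound $D$ cannot be
lowered, as the following well known example shows.

\begin{exmp}
Take $I_1=(x^d)$ and $I_2=(1-xy^{e-1})$ in $K[x,y]$. If $gx^d+f_2=1$ with
$f_2\in I_2$, then $g(y^{1-e},y)=y^{d(e-1)}$. Hence $\deg g\geq d(e-1)$ and
$\deg(gx^d)\geq de=D$.
\end{exmp}

All three theorems come from one identity (\ref{main.thm}). Let $J$ be the
sum of the homogenizations of the $I_i$. For each polynomial $f$ we construct
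an element $N_f\in J$ whose value at any point $a$ is
$$
N_f(a)=\prod_{i=1}^D\bigl(f(a)-f(p_i)\bigr),
$$
where $p_1,\dots,p_D$ are zeros of $J$ which depend on $a$ but not on $f$.
Taking $f=x_0$ gives (\ref{null.intr}). Taking $f$ linear gives
(\ref{loj.intr}). Taking for $a$ the generic point of affine space gives
(\ref{bez.intr}).

For a single variety the identity is classical. One projects the cone over it
finitely onto a linear space and substitutes $f$ into its own characteristic
polynomial; the $p_i$ are the points of the cone in the fiber through $a$.
For several varieties we do the same with the product of the cones, after
stretching the directions normal to the diagonal by $1/t$. At $t=0$ all the
$p_i$ land on the diagonal.

The proof in \cite{kollar99} cuts the product by one hyperplane at a time. It
needs intersection cycles of mixed dimension, the ideal of Chow equations
with its behavior under sums and hyperplane sections, a theorem of Amoroso,
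the Brian\c con--Skoda theorem and the distance estimates of
\cite{jks, cygan}. Our proofs of (\ref{null.intr}) and (\ref{loj.intr}) use
none of these; Hilbert series, Noether normalization and the basic properties
of integral extensions are enough. For (\ref{bez.intr}) we still quote the
Brian\c con--Skoda theorem. As in \cite{kollar99}, it is applied in the last
step and accounts for the factor $n$. The results of \cite{kollar99} on Chow
equations themselves, and the local refinement of (\ref{loj.intr}), are not
treated here.

Section 2 contains two lemmas which reduce everything to prime ideals, and
section 3 states the facts on integral closure needed for (\ref{bez.intr}).
The identity is proved in section 4, and the theorems are deduced from it in
sections 5 and 6.
\medskip

Several of the ideas are borrowed. The reduction to prime ideals and to the
diagonal follows \cite[Sec.\ 2]{kollar99}. The closest relative of our
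construction is Jelonek's proof of the effective Nullstellensatz for
polynomials on a variety \cite{jelonek}; see also \cite[Sec.\ 4]{dks}. He
multiplies the equations by a new variable, which corresponds to our $1/t$,
projects, and extracts a B\'ezout identity from an equation of integral
dependence whose degree he bounds by a generalization of Perron's theorem.
One can also get (\ref{null.intr}) by applying his theorem to the equations
of the diagonal and using section 2, though we have not seen this in print.
The new point here is to choose the projection to be finite at $t=0$ and to
keep track of the roots there. This makes Perron's theorem unnecessary, and
the roots are what give (\ref{bez.intr}) and (\ref{loj.intr}).

The family that we use is the deformation to the normal cone
\cite[Chap.\ 5]{fulton}. Normal cones were brought into the subject by Ein
and Lazarsfeld \cite{el}, for smooth ambient varieties. Limits of elimination
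polynomials in one parameter families appear in \cite{canny, ksz}, and for
linear $f$ our $N_f$ comes from a Chow equation of the limit cycle. Sharp
prime power product theorems were recently obtained by duality methods in
\cite{lmsz}. They require a Cohen--Macaulay ambient scheme, which a product
of arbitrary varieties need not be.

\section{Arithmetic degree and products of primes}

We abbreviate $K[x_1,\dots,x_n]$ to $K[x]$.

\begin{defn}\label{adeg.def}
The degree of a prime $P\subset K[x]$ is the degree of the projective closure
of its zero set. Let $\mathfrak a\subset K[x]$ be an ideal and
$M=K[x]/\mathfrak a$. For $P\in\Ass M$ let $\ell_P$ be the length of the
largest submodule of finite length of $M_P$. The {\it arithmetic degree} of
$\mathfrak a$ is
$$
\adeg\mathfrak a:=\sum_{P\in \Ass M}\ell_P\deg P.
$$
\end{defn}

The next two lemmas are versions of observations in
\cite[Sec.\ 2]{kollar99}.

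\begin{lem}\label{primes.lem}
For every ideal $\mathfrak a\subset K[x]$ there are primes
$Q_1,\dots,Q_r\subset\bar K[x]$ containing $\mathfrak a$, with repetitions
allowed, such that
$$
Q_1\cdots Q_r\subset\mathfrak a\bar K[x]\qtq{and}
\sum_k\deg Q_k=\adeg\mathfrak a.
$$
\end{lem}

Proof. We first show that $\prod_PP^{\ell_P}\subset\mathfrak a$. Otherwise
$M':=(\prod_PP^{\ell_P})M$ is nonzero. A minimal prime $Q$ of its support is
associated to $M'$, hence to $M$. Write $M'=Q^{\ell_Q}M''$ where
$M''=(\prod_{P\neq Q}P^{\ell_P})M$. At a prime strictly contained in $Q$ the
module $M''$ has the same localization as $M'$, namely zero. So
$M''_Q\subset M_Q$ has finite length, which is then at most $\ell_Q$. This
gives $M'_Q=0$, a contradiction.

Now apply the same inclusion, over $\bar K$, to each $P\bar K[x]$. It remains
to check that $\adeg P\bar K[x]=\deg P$. The ring $K[x]/P$ is finite and
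torsion free over a polynomial subring, and stays so after tensoring with
$\bar K$. Thus $P\bar K[x]$ is unmixed. Its degree is $\deg P$ because the
Hilbert function is unchanged.\qed

\begin{lem}\label{prod.lem}
For ideals $\mathfrak q_{ik}$ $(1\leq i\leq m,\ 1\leq k\leq r_i)$ of any
ring,
$$
\prod_{k_1,\dots,k_m}(\mathfrak q_{1k_1}+\dots+\mathfrak q_{mk_m})
\subset\prod_k\mathfrak q_{1k}+\dots+\prod_k\mathfrak q_{mk}.
$$
\end{lem}

Proof. Expanding shows that
$\prod_k(\mathfrak a+\mathfrak b_k)\subset\mathfrak a+\prod_k\mathfrak b_k$.
Apply this to the product over $k_1$, then to the product over $k_2$, and so
on.\qed

\section{Two facts about integral closure}

The results of this section are used only for (\ref{bez.intr}). The integral
closure $\overline{\mathfrak a}$ of an ideal $\mathfrak a\subset K[x]$ is the
ideal of all $h$ satisfying an equation $h^s+c_1h^{s-1}+\dots+c_s=0$ with
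$c_j\in\mathfrak a^j$.

\begin{thm}[Valuative criterion, {\cite[Sec.\ 6.8]{hs}}]\label{val.thm}
Let $h\in K[x]$. Assume that for every valuation $v$ of $K(x)$ which is
nonnegative on $K[x]$ there is a $g\in\mathfrak a$ with $v(g)\leq v(h)$. Then
$h\in\overline{\mathfrak a}$.\qed
\end{thm}

\begin{thm}[Brian\c con--Skoda, \cite{bs, lt}]\label{bs.thm}
For every field $K$ and every ideal $\mathfrak a\subset K[x_1,\dots,x_n]$ we
have $(\overline{\mathfrak a})^n\subset\mathfrak a$.\qed
\end{thm}

\section{Characteristic polynomials and intersections}

\begin{notation}\label{J.not}
Put $S=\bar K[x_0,\dots,x_n]$. The homogenization
$\tilde{\mathfrak a}\subset S$ of an ideal $\mathfrak a\subset\bar K[x]$ is
spanned by the forms $F$ with $F(1,x)\in\mathfrak a$. Homogenization
preserves inclusions and primes, and
$\tilde{\mathfrak a}\,\tilde{\mathfrak b}\subset\widetilde{\mathfrak{ab}}$.
Let $J_i$ be the homogenization of $I_i\bar K[x]$ and put
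$$
J:=J_1+\dots+J_m.
$$
Setting $x_0=1$ maps $J$ onto $I\bar K[x]$. Zeros of $J$ are taken in affine
$(n+1)$-space, the origin included. If $(\lambda,q)$ is a zero of $J$ with
first coordinate $\lambda\neq0$, then $q/\lambda$ is a common zero of the
$I_i$.
\end{notation}

\begin{thm}\label{main.thm}
One can attach to every $f\in S$ an element $N_f\in J$ with the following
property. For every algebraically closed field $\Omega\supset\bar K$ and
every $a\in\Omega^{n+1}$ there are zeros $p_1,\dots,p_D\in\Omega^{n+1}$ of
$J$, not necessarily distinct, such that
$$
N_f(a)=\prod_{i=1}^D\bigl(f(a)-f(p_i)\bigr)\qtq{for all $f\in S$.}
$$
\end{thm}

Proof. In the first four steps we assume that $K=\bar K$ and that the $I_i$
are prime.
\smallskip

{\it Step 1: the product.} Since $K$ is algebraically closed,
$$
A:=(S/J_1)\otimes_K\dots\otimes_K(S/J_m)
$$
is a graded domain. Hilbert series multiply, so that of $A$ is
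$h(s)/(1-s)^d$, where $d=\dim A$ and $h$ is a polynomial with $h(1)=D$. Let
$\xi=(\xi_0,\dots,\xi_n)$ be the coordinates of the first factor. Let $\eta$
be the list of the differences between the coordinates of the other factors
and the corresponding $\xi_k$. Then $A=K[\xi,\eta]$ and
$$
A/(\eta)=S/J,\qquad \xi_k\mapsto x_k.
$$

{\it Step 2: the projection.} Let $\OO=K[t]_{(t)}$ and
$$
B:=\OO[\xi,\eta/t]\subset A\otimes_KK(t),
$$
graded with $\deg t=0$. This is a domain containing $A$, and
$B[1/t]=A\otimes_KK(t)$. Each graded piece $B_e$ is a finitely generated
torsion free module over the discrete valuation ring $\OO$, so it is free of
rank $\dim_KA_e$. Hence $B/tB$ has the same Hilbert series as $A$, and so it
has dimension $d$.

By Noether normalization for $B/tB$ there are $w_1,\dots,w_d\in B_1$ such
that $B/(t,w_1,\dots,w_d)$ vanishes in large degrees. By Nakayama's lemma,
applied in each degree, so does $B/(w_1,\dots,w_d)$. Therefore $B$ is a
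finite module over
$$
R:=\OO[w_1,\dots,w_d].
$$
The finite $K(t)[w_1,\dots,w_d]$-module $B[1/t]$ has Hilbert series
$h(s)/(1-s)^d$. So the $w_k$ are algebraically independent over $K(t)$ and
the rank of this module is $h(1)=D$. Thus $R$ is a polynomial ring over
$\OO$, in particular normal, and the fraction field $E$ of $B$ has degree $D$
over the fraction field $L$ of $R$.
\smallskip

{\it Step 3: the element $N_f$.} Let $\sigma_1,\dots,\sigma_D:E\to\bar L$ be
the $L$-embeddings, each repeated as many times as the inseparable degree of
$E/L$. They map $B$ into the integral closure $R^+$ of $R$ in $\bar L$. For
$f\in S$, the characteristic polynomial of $f(\xi)\in E$ over $L$ is
$$
\chi_f(T)=\prod_{i=1}^D\bigl(T-f(\sigma_i\xi)\bigr)=\sum_{j=0}^Dc_jT^j .
\eqno{(*)}
$$
Its coefficients lie in $R^+\cap L=R$, and $\chi_f(f(\xi))=0$.

The quotient map $A\otimes_KK(t)\to(S/J)\otimes_KK(t)$ kills $\eta/t$, so it
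sends $B$ into $(S/J)\otimes_K\OO$. Setting $t=0$ afterwards gives a
$K$-algebra homomorphism
$$
\epsilon:B\to S/J\qtq{with}\epsilon(\xi_k)=x_k,\quad\epsilon(t)=0.
$$
Lift $\epsilon|_R$ to a $K$-algebra homomorphism $\rho:R\to S$ by sending $t$
to $0$ and each $w_k$ to a representative of $\epsilon(w_k)$. Define
$$
N_f:=\sum_j\rho(c_j)f^j\in S.
$$
The class of $N_f$ modulo $J$ is $\epsilon\bigl(\chi_f(f(\xi))\bigr)=0$, so
$N_f\in J$.
\smallskip

{\it Step 4: the points $p_i$.} Let $a\in\Omega^{n+1}$. Since $R^+$ is
integral over $R$ and $\Omega$ is algebraically closed, the homomorphism
$R\to\Omega$, $c\mapsto\rho(c)(a)$, extends to a homomorphism
$\phi:R^+\to\Omega$. Put
$$
p_i:=\phi(\sigma_i\xi)\in\Omega^{n+1}.
$$
The map $\phi\sigma_i:B\to\Omega$ kills $t$, so it kills
$\eta=t\cdot(\eta/t)$. Its restriction to $A$ therefore factors through
$A/(\eta)=S/J$, which says that $p_i$ is a zero of $J$. Apply $\phi$ to the
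coefficients in $(*)$ and set $T=f(a)$. The result is the required formula.
\smallskip

{\it Step 5: arbitrary $K$ and $I_i$.} For each $I_i$ take primes $Q_{ik}$ as
in (\ref{primes.lem}). Then
$\prod_k\tilde Q_{ik}\subset J_i$, and $J_i\subset\tilde Q_{ik}$ for every
$k$. For each $\mathbf k=(k_1,\dots,k_m)$ the case already proved gives
elements
$$
N_f^{\mathbf k}\in J^{\mathbf k}:=\tilde Q_{1k_1}+\dots+\tilde Q_{mk_m}
$$
and, for each $a$, a list of $\prod_i\deg Q_{ik_i}$ zeros of
$J^{\mathbf k}\supset J$. Put $N_f:=\prod_{\mathbf k}N_f^{\mathbf k}$ and
concatenate the lists. Then $N_f\in J$ by (\ref{prod.lem}), and the number of
points is
$$
\sum_{\mathbf k}\prod_i\deg Q_{ik_i}=\prod_i\sum_k\deg Q_{ik}=D.
$$
This completes the proof.\qed

\section{Effective Nullstellensatz}

We begin with a form of the algebraic B\'ezout theorem in which the factor
$n$ is absent.

\begin{thm}\label{bez.thm}
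Let $K$ be algebraically closed. There are $r\leq D$ primes
$P_1,\dots,P_r\supset I$, with repetitions allowed, such that
$P_1\cdots P_r\subset\overline I$.
\end{thm}

Proof. Let $\Omega$ be an algebraic closure of $K(x)$ and apply
(\ref{main.thm}) to $a=(1,x_1,\dots,x_n)$. Evaluation at $a$ is the map
$S\to K[x]$ which sets $x_0=1$, so $N_f(a)\in I$ for all $f$. The forms in
$S$ vanishing at $p_i$ generate a homogeneous prime $\mathfrak p_i\supset J$.
Its image $P_i\subset K[x]$ contains $I$ and is either prime or the unit
ideal. Unit factors can be discarded, so it is enough to prove that
$$
h:=g_1(a)\cdots g_D(a)\in\overline I\qtq{whenever} g_i\in\mathfrak p_i .
$$

We may assume that $h\neq0$. Let $v$ be a valuation as in (\ref{val.thm}) and
extend it to $\Omega$. Since $v$ is trivial on $K$, each
$$
W_i:=\bigl\{f\in S: v\bigl(f(a)-f(p_i)\bigr)>v\bigl(g_i(a)\bigr)\bigr\}
$$
is a $K$-subspace of $S$. It does not contain $g_i$, because $g_i(p_i)=0$. As
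$K$ is infinite, some $f\in S$ lies in none of the $W_i$. For this $f$,
$$
v\bigl(N_f(a)\bigr)=\sum_iv\bigl(f(a)-f(p_i)\bigr)
\leq\sum_iv\bigl(g_i(a)\bigr)=v(h).
$$
Hence $h\in\overline I$ by (\ref{val.thm}).\qed
\medskip

Proof of (\ref{bez.intr}). The argument just given uses only
(\ref{main.thm}), so for any $K$ it gives $r\leq D$ primes
$P_j\subset\bar K[x]$ containing $I$ whose product lies in the integral
closure of $I\bar K[x]$. By (\ref{bs.thm}),
$$
\prod_{j=1}^r(P_j\cap K[x])^n\subset I\bar K[x]\cap K[x]=I,
$$
and the exponents add up to $nr\leq nD$.\qed
\medskip

The Nullstellensatz follows from (\ref{main.thm}) directly. The nontrivial
implication in (\ref{null.intr}) is the case $g=1$ of the next theorem.

\begin{thm}[Effective Nullstellensatz]\label{null.thm}
Let $K$ be any field and assume that $0\neq g\in K[x]$ vanishes at every
common zero of the $I_i$ in $\bar K^n$. Then there are $f_j\in I_j$ with
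$$
\sum_jf_j=g^D\qtq{and}\deg f_j\leq(1+\deg g)D.
$$
\end{thm}

Proof. Let $G$ be $x_0$ times the homogenization of $g$. By (\ref{J.not}) it
vanishes at every zero of $J$ in $\bar K^{n+1}$. So (\ref{main.thm}) says
that $N_G(a)=G(a)^D$ for all $a\in\bar K^{n+1}$, that is,
$$
G^D=N_G\in J_1+\dots+J_m .
$$
The $J_j$ are homogeneous, hence $G^D=\sum_jF_j$ with forms $F_j\in J_j$ of
degree $(1+\deg g)D$. Set $x_0=1$ and apply a $K$-linear projection
$\bar K\to K$ to the coefficients. The projection fixes $g^D$, maps
$I_j\bar K[x]$ into $I_j$ and does not raise degrees.\qed

\section{\L ojasiewicz inequalities}

\begin{notation}
In this section $K$ is algebraically closed with an absolute value $|\ |$,
archimedean or not. We use the maximum norm $\|\ \|$; an equivalent norm
would only change the constants. Let $Z\subset K^n$ be the set of common
zeros of the $I_i$ and put
$$
\delta(z):=\min\{1,\dist(Z,z)\},
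$$
the distance to the empty set being $\infty$. If $Z\neq\emptyset$ then, on
any bounded set, $\dist(Z,z)$ is at most a constant times $\delta(z)$. Thus
(\ref{loj.intr}) is contained in (\ref{loj.thm}) below.
\end{notation}

\begin{lem}\label{forms.lem}
There are a finite set $\Lambda$ of linear forms on $K^{n+1}$ and a constant
$c>0$ such that, for any $b_1,\dots,b_D\in K^{n+1}$, some $\ell\in\Lambda$
satisfies $\|b_i\|\leq c\,|\ell(b_i)|$ for all $i$.
\end{lem}

Proof. Let $\Lambda$ consist of the forms $x_0+ux_1+\dots+u^nx_n$ for $nD+1$
distinct values $u\in K$. Any $n+1$ of them are a basis of the linear forms.
So there is a $c$ such that $\|b\|\leq c\max_{\ell\in\Lambda'}|\ell(b)|$ for
every $b$ and every subset $\Lambda'\subset\Lambda$ with $n+1$ elements. Each
$b_i$ therefore rules out at most $n$ members of $\Lambda$, and at least one
member is left.\qed

\begin{thm}[\L ojasiewicz inequality]\label{loj.thm}
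Let $f_{ij}$ be finitely many generators of $I_i$. For every bounded
$U\subset K^n$ there are $C,C'>0$ such that, for $z\in U$,
$$
\delta(z)^D\leq C\max_{ij}|f_{ij}(z)|\leq C'\max_i\dist(X_i,z).
$$
\end{thm}

Proof. Put $a=(1,z)$. We claim that every zero $p=(\lambda,q)\in K\times K^n$
of $J$ satisfies
$$
\delta(z)\leq2(1+\|z\|)\,\|a-p\|.
$$
If $|\lambda|\leq1/2$, this holds because $\|a-p\|\geq|1-\lambda|\geq1/2$. If
$|\lambda|>1/2$, it holds because $q/\lambda\in Z$ and
$z-q/\lambda=\lambda^{-1}\bigl((\lambda-1)z+(z-q)\bigr)$.

Multiply these inequalities for the points $p_1,\dots,p_D$ of
(\ref{main.thm}), and apply (\ref{forms.lem}) to $b_i=a-p_i$. Since
$N_\ell(a)=\prod_i\ell(a-p_i)$ for linear $\ell$, we get
$$
\delta(z)^D\leq\bigl(2c(1+\|z\|)\bigr)^D\max_{\ell\in\Lambda}|N_\ell(1,z)|
\qtq{for all $z\in K^n$.}
$$
The finitely many polynomials $N_\ell(1,x)$ lie in $I$. So they are
combinations of the $f_{ij}$ with polynomial coefficients, and these
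coefficients are bounded on $U$. This proves the first inequality. The second
holds because $f_{ij}$ vanishes on $X_i$, and polynomials are bounded and
Lipschitz on bounded sets.\qed

\end{document}
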